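# A short proof of the spectral characterization of $L^2$ Schrödinger potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem, announced by Damanik, Killip and Simon and proved by Killip and Simon, that characterizes the spectral measures of half-line Schrödinger operators with square integrable potentials. The proof integrates the Riccati equation once and takes imaginary parts. This gives a half-line sum rule expressing $\int V^2$ through the negative eigenvalues and the relative entropy of the spectral measure. It also shows that one of the four conditions in the theorem follows from the others.

## 1. Introduction

A *potential* is a real $V\in L^1_{\rm loc}([0,\infty))$ that is in the limit point case at infinity. Let $H=-d^2/dx^2+V$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$. Let $m$ be its Weyl function and $\rho$ its spectral measure. For $V=0$ the spectral measure is $d\rho_0=\pi^{-1}\sqrt E\,\mathbf 1_{E>0}\,dE$. Put

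$$
F(q)=\pi^{-1/2}\int_{E\ge1}E^{-1/2}e^{-(q-\sqrt E)^2}\,d(\rho-\rho_0)(E),
$$

$$
\Lambda(E)=\log\frac{|m(E+i0)+i\sqrt E|^2}{4\sqrt E\,\operatorname{Im}m(E+i0)}\in[0,\infty]\qquad(E>0).
$$

The main theorem of [DKS], Theorem 2.1 there, is the following. (That announcement also contains independent results on Jacobi matrices, which we do not discuss.)

**Theorem 1.** *A potential $V$ belongs to $L^2(0,\infty)$ if and only if all of the following hold.*

- (i) $\operatorname{supp}\rho=[0,\infty)\cup\{E_j\}$, *where $E_1<E_2<\dots<0$, and $E_j\to0$ if there are infinitely many $E_j$.*
- (ii) $\int_0^\infty|F(q)|^2\,dq<\infty$.
- (iii) $\sum_j|E_j|^{3/2}<\infty$.
- (iv) $\int_0^\infty\Lambda(k^2)\,k^2\,dk<\infty$, *that is,* $\int\Lambda\,d\rho_0<\infty$.

### Previous work

The underlying whole-line trace formula is due to Zakharov and Faddeev [ZF]. The necessity of (iii) goes back to [GGKM]. Deift and Killip [DK] used the trace formula to show that $V\in L^2$ gives absolutely continuous spectrum on $[0,\infty)$.

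The only earlier proof of Theorem 1 that I know is that of Killip and Simon [KS2, §§2, 4–7]. It has four parts:

1. an analysis of a relative Wronskian, using the high-energy expansion of Gesztesy and Simon [GS];
2. a step-by-step whole-line sum rule for $V\in L^2_{\rm loc}$, with a perturbation estimate to control infinitely many eigenvalues;
3. a semicontinuity theorem for the integral in (iv);
4. the $A$-function approach to inverse spectral theory, which connects (ii) with $V\in L^2_{\rm loc}$.

Their version [KS2, Theorem 1.3] does not assume that $\rho$ is a spectral measure. In four further sections they obtain a criterion that avoids $\operatorname{Re}m$, at the price of a condition on a Hardy–Littlewood maximal function of $\rho-\rho_0$. The Jacobi matrix analogue [KS1] has simplified and alternative proofs [SZ, S, GNR], but these do not cover Theorem 1.

### What is new

We use the following weakening of (i).

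> **(W)** $\operatorname{supp}\rho\cap(-\infty,0)$ is an empty, finite or infinite sequence $E_1<E_2<\cdots$, with $E_j\to0$ in the last case.

Let $\rho=y\rho_0+\rho_s$ be the Lebesgue decomposition with respect to $\rho_0$. Thus $\rho_s$ includes the point masses at the $E_j$. Put $\eta(y)=y-1-\log y\in[0,\infty]$ and

$$
S(\rho)=\int\eta(y)\,d\rho_0+\rho_s(\mathbb R)+\frac43\sum_j|E_j|^{3/2}.
$$

**Theorem 2.** *For every potential whose spectral measure satisfies* (W),

$$
\frac14\int_0^\infty V(x)^2\,dx=S(\rho)\qquad\text{in }[0,\infty].
$$

For example, $V=-2\,(\log(1+x^3))''$ has $\rho=\rho_0+3\delta_0$ and $\int V^2=12$.

To my knowledge this sum rule is new. Killip and Simon turned to the whole line because the natural half-line sum rules contain $V(0)$ or $V'(0)$ and integrands of variable sign [KS2, §1]. Theorem 2 has neither defect.

Sections 2–5 prove Theorems 1 and 2 from textbook Weyl theory and $H^p$ theory. There are three main savings.

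- No local square integrability of $V$ is assumed, so no inverse spectral theory is needed. In particular, **(i), (iii) and (iv) already imply $V\in L^2$**, and hence (ii).
- The eigenvalues enter only through their counting function, as the boundary value of a bounded argument. They need no separate estimate.
- Semicontinuity reduces to the inequality $\log t\le t-1$.

Section 6, which is not needed for Theorem 1, treats measures not known in advance to be spectral measures.

**Theorem 3.** *Let $\rho$ be a locally finite positive Borel measure on $\mathbb R$.*

- (a) *$\rho$ is the spectral measure of some $V\in L^2(0,\infty)$ if and only if* (W) *holds and $S(\rho)<\infty$.*
- (b) *Suppose that $\rho$ satisfies* (W) *and* (iii), *and is the measure of some Herglotz function $m$ satisfying* (iv). *Then $m$ is the Weyl function of some $V\in L^2(0,\infty)$.*

Part (a) involves neither $\operatorname{Re}m$ nor a maximal function. Part (b) and Theorem 1 together contain [KS2, Theorem 1.3].

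**Borrowed ideas.** Proving one inequality by removing a tail and the other by semicontinuity is the scheme of [KS1, SZ, KS2]. The variational treatment of entropy follows [KS1], and the passage from a bounded argument to $H^p$ bounds follows [S]. Generating conserved quantities from the Riccati equation goes back to [MGK, ZF]. Keeping the spectral parameter finite in order to handle rough potentials is familiar from [KVZ]. Entropy written as $\int\eta(y)$ plus singular mass also appears in a recent sum rule for block Jacobi operators [M].

## 2. Preliminaries

For $z\notin[0,\infty)$ let $\kappa=\sqrt{-z}$, with $\operatorname{Re}\kappa>0$. Then $\operatorname{Im}\kappa<0$ on $\mathbb C_+$, and $\kappa(E+i0)=-i\sqrt E$ for $E>0$. The notation $\kappa\to\infty$ always refers to real $\kappa$, with $z=-\kappa^2$.

Call a real measure $\mu$ *admissible* if $\int(1+E^2)^{-1}d|\mu|<\infty$. For such $\mu$, put

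$$
P[\mu](z)=\int\operatorname{Im}\frac1{E-z}\,d\mu(E),\qquad z\in\mathbb C_+ .
$$

For instance, $P[\rho_0]=-\operatorname{Im}\kappa$. We also use the measure $d\lambda=2\sqrt{|E|}\,\mathbf 1_{E<0}\,dE$.

Let $c$ and $s$ solve $-\varphi''+V\varphi=z\varphi$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Let $\psi=c+ms$ be the Weyl solution, and let $H^x$ be the Dirichlet operator on $(x,\infty)$. We use the following textbook facts; see, for example, [T].

- **(F1)** For $z\in\mathbb C_+$ we have $\int_0^\infty|\psi|^2=\operatorname{Im}m/\operatorname{Im}z$ and $\operatorname{Im}m=P[\rho]$. Also $\operatorname{supp}\rho=\operatorname{spec}H$, and $\operatorname{Im}m(E+i0)=y(E)\sqrt E$ for a.e. $E>0$. The Weyl function of $H^x$ is $m(x,z)=\psi'(x,z)/\psi(x,z)$.
- **(F2)** $\inf\operatorname{spec}H^x\ge\inf\operatorname{spec}H$. Hence, for $E<\inf\operatorname{spec}H$, the solution $\psi(\cdot,E)$ has no zeros, and $m(x,E)$ is real and increasing in $E$.
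- **(F3)** A real $V\in L^2$ is in the limit point case, $H$ is bounded below, and its essential spectrum is $[0,\infty)$. Thus (i) holds.

The function theory we need is contained in two lemmas.

**Lemma 4.** *If $g$ is analytic in $\mathbb C_+$ and $\operatorname{Im}g$ is bounded, then $g$ has finite boundary values a.e., and*

$$
\operatorname{Im}(-2\kappa g)=P\big[\,2(\operatorname{Re}g)\,\rho_0-\pi^{-1}(\operatorname{Im}g)\,\lambda\,\big].
$$

*The measure on the right is formed from the boundary values of $g$, and it is admissible.*

*Proof.* Pass to the unit disk by $z=i(1+\zeta)/(1-\zeta)$. By M. Riesz's theorem on conjugate functions, $g\in H^3$. Since $|\kappa|\le\sqrt2\,|1-\zeta|^{-1/2}$, we have $\kappa\in H^{3/2}$. By Hölder's inequality $\kappa g\in H^1$, so $\kappa g$ is the Poisson integral of its boundary values [D]. The boundary value of $\operatorname{Im}(-2\kappa g)$ is $2\sqrt E\operatorname{Re}g$ for $E>0$, and $-2\sqrt{|E|}\operatorname{Im}g$ for $E<0$. ∎

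**Lemma 5.** *Let $\Phi$ be analytic in $\mathbb C_+$ and across $(-\infty,-R)$, with $\Phi(-t)\to0$ as $t\to\infty$. Suppose that $\operatorname{Im}\Phi=P[\mu]$ with $\mu$ admissible. Suppose also that $\mu=\alpha-\beta$ for positive measures $\alpha,\beta$ on $[-R,\infty)$, at least one of which is finite. Then*

$$
\lim_{t\to\infty}t\,\Phi(-t)=\alpha(\mathbb R)-\beta(\mathbb R)\in[-\infty,\infty].
$$

*Proof.* The function $\Phi$ differs by a real constant from $\int\big(\frac1{E-z}-\frac E{1+E^2}\big)d\mu$. So $\Phi'(-t)=\int(E+t)^{-2}d\mu$ for $t>R$. Integrating from $t$ to $\infty$ and using Tonelli's theorem gives

$$
\Phi(-t)=\int\frac{d\alpha(E)}{E+t}-\int\frac{d\beta(E)}{E+t}.
$$

Multiply by $t-R$. Since $(t-R)/(E+t)$ increases to $1$, monotone convergence applies. ∎

## 3. The Riccati equation

Put $u(x,z)=m(x,z)+\kappa$. The Riccati equation $m'=V-z-m^2$ becomes

$$
u'=V+2\kappa u-u^2. \tag{1}
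$$

The next lemma makes precise that $-2\kappa u\approx V$ for large $\kappa$.

**Lemma 6.** *Let $H$ be bounded below and let $X>0$. As $\kappa\to\infty$, we have $u\to0$ uniformly on $[0,X]$, and*

$$
\int_0^XV^2\le\liminf\,4\kappa^2\int_0^Xu^2. \tag{2}
$$

*If $V\in L^2(0,\infty)$, then also*

$$
\limsup\,4\kappa^2\int_0^Xu^2\le\int_0^\infty V^2
\qquad\text{and}\qquad \kappa\,u(0)^2\to0. \tag{3}
$$

*Proof.* Write (1) as $u'=V+au$, where $a=2\kappa-u=\kappa-m(x,-\kappa^2)$. With $Y=X+1$,

$$
u(x)=u(Y)\,e^{-\int_x^Ya}-\int_x^YV(t)\,e^{-\int_x^ta}\,dt. \tag{4}
$$

Fix $\kappa_0>0$ with $-\kappa_0^2<\inf\operatorname{spec}H$. By (F2), $m(x,-\kappa^2)\le m(x,-\kappa_0^2)\le C$ for $\kappa\ge\kappa_0$ and $x\in[0,Y]$. Thus $a\ge\kappa-C$. The Herglotz representation of $m(Y,\cdot)$ gives $u(Y)=O(\kappa^2)$. Since $V\in L^1(0,Y)$, (4) shows that $u\to0$ uniformly on $[0,X]$.

For $\varphi\in C_c^\infty(0,X)$, (1) now gives $\int(V+2\kappa u)\varphi=\int(u^2\varphi-u\varphi')\to0$. Hence
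$|\int V\varphi|\le\|\varphi\|_2\liminf\|2\kappa u\|_{L^2(0,X)}$, which proves (2).

Since $X$ was arbitrary, $|u|\le1$ on $[0,Y]$ for large $\kappa$. Then $a\ge2\kappa-1$, and (4) gives

$$
|u(x)|\le e^{-(2\kappa-1)}+\int_x^Ye^{-(2\kappa-1)(t-x)}|V(t)|\,dt,\qquad 0\le x\le X.
$$

If $V\in L^2$, Young's inequality yields the first part of (3). For the second, take $x=0$, split the integral at $t=\delta$, and use Cauchy–Schwarz. This gives $\limsup\kappa\,u(0)^2\le\int_0^\delta V^2$ for every $\delta>0$. ∎

## 4. The sum rule

Assume (W). For $E<0$ let $N(E)=\#\{j:E_j<E\}$. Define the positive measures

$$
\omega=\eta(y)\rho_0+\rho_s,\qquad \sigma=\omega+N\lambda .
$$

Since $\lambda((E_j,0))=\frac43|E_j|^{3/2}$, we have $\sigma(\mathbb R)=S(\rho)$.

By (W), $m$ is meromorphic in $\mathbb C\setminus[0,\infty)$. Hence so are $\psi(X,\cdot)$ and $m(X,\cdot)$. Together with (F2), this shows that the spectral measure $\rho^X$ of $H^X$ also satisfies (W). Define $y^X$, $N^X$ and $\sigma^X$ from $\rho^X$ in the same way.

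**Proposition 7.** *Assume* (W) *and let $X>0$. If one of $\sigma$, $\sigma^X$ is finite, then*

$$
\lim_{\kappa\to\infty}\kappa^2\int_0^Xu^2\,dx=S(\rho)-S(\rho^X).
$$

*Proof.* Let

$$
\Phi(z)=\int_0^Xu(x,z)^2\,dx,\qquad g(z)=-\int_0^Xu(x,z)\,dx .
$$

Both functions are analytic in $\mathbb C_+$ and across $(-\infty,\inf\operatorname{spec}H)$, where they are real. Note that $e^{g}=e^{-\kappa X}\psi(0)/\psi(X)$. Integrating (1) gives

$$
\Phi(z)=\int_0^XV\,dx-2\kappa g(z)+m(z)-m(X,z). \tag{5}
$$

We compute the imaginary part of the right side with Lemma 4.

*Step 1: $\operatorname{Im}g$ is bounded in $\mathbb C_+$.* We have $\operatorname{Im}(s'\bar s)(X)=-\operatorname{Im}z\int_0^X|s|^2<0$. So $h=s'(X)/s(X)$ lies in the lower half-plane. The Wronskian identity $\psi s'-\psi's=1$ gives

$$
e^{g}=f\cdot\frac{h-m(X,z)}{h+\kappa},
$$

where

$$
f=e^{-\kappa X}\big(s'(X)+\kappa s(X)\big)=1+\int_0^Xe^{-\kappa x}V(x)s(x)\,dx .
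$$

The numerator and denominator of the fraction lie in the lower half-plane, so the fraction has bounded argument.

The function $f$ is entire in $\kappa$. It has no zeros in the open quadrant $Q$ of the $\kappa$-plane that corresponds to $\mathbb C_+$. The usual Volterra estimate $|e^{-\kappa x}s(x)|\le C/|\kappa|$ holds for $x\le X$, $\operatorname{Re}\kappa\ge0$ and $|\kappa|\ge1$. So $f\to1$ at infinity in $Q$. Near any point $\kappa_*\in\overline Q$, $f$ is a power of $\kappa-\kappa_*$ times a nonvanishing analytic function. A continuous branch of $\arg f$ on $Q$ is therefore bounded near each point of the compact set $\overline Q\cup\{\infty\}$, and so is bounded.

*Step 2: the positive axis.* For a.e. $E>0$, both $m$ and $g$ have finite boundary values. Then $\psi(\cdot,E+i0)$ solves an equation with real coefficients, so $\operatorname{Im}(\psi'\bar\psi)$ is independent of $x$. Comparing $x=0$ with $x=X$ gives $y=|\psi(X)|^2y^X=e^{-2\operatorname{Re}g}\,y^X$. One of $y$, $y^X$ is positive a.e., because one of $\sigma$, $\sigma^X$ is finite. Hence both are, and

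$$
2\operatorname{Re}g(E+i0)=\log y^X(E)-\log y(E).
$$

*Step 3: the negative axis.* Fix $E<0$. If $m$ has a pole at $E$, multiply $\psi$ by $z-E$; this does not change $\psi(0)/\psi(X)$. Now $\psi$ is analytic in $z$ near $E$, and $\psi(x,E)$ and $\psi'(x,E)$ never vanish together. The poles of the Herglotz function $m(x,\cdot)$ are simple. So $\psi(x,\cdot)$ has a simple zero at $E$ if $E$ is an eigenvalue of $H^x$, and no zero there otherwise.

Thus each negative eigenvalue of $H$ contributes a simple zero to $e^g$, and each negative eigenvalue of $H^X$ contributes a simple pole. Common eigenvalues cancel. The function $e^g$ is real on the negative axis, and $g$ itself is real near $-\infty$. Passing above a zero from left to right lowers the argument by $\pi$, and passing above a pole raises it by $\pi$. Therefore

$$
-\pi^{-1}\operatorname{Im}g(E+i0)=N(E)-N^X(E)\qquad\text{for a.e. }E<0 .
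$$

*Conclusion.* By (5), (F1) and Lemma 4,

$$
\operatorname{Im}\Phi=P\big[(\log y^X-\log y)\rho_0+(N-N^X)\lambda+\rho-\rho^X\big]=P[\sigma-\sigma^X].
$$

By Lemma 6, $\Phi(-\kappa^2)\to0$. Lemma 5 completes the proof. ∎

We also need a standard continuity property, whose proof we include.

**Lemma 8.** *If real $V_n\to V$ weakly in $L^2(0,\infty)$, then their spectral measures $\rho_n$ converge vaguely to $\rho$.*

*Proof.* Fix $z\in\mathbb C_+$. Apply Gronwall's inequality and the Arzelà–Ascoli theorem to the Volterra equations for $c_n$ and $s_n$. They show that $c_n\to c$ and $s_n\to s$ locally uniformly in $x$. By (F1),

$$
\int_0^X|c_n+m_ns_n|^2\le\operatorname{Im}m_n/\operatorname{Im}z\qquad\text{for every }X.
$$

The left side is quadratic in $m_n$, so $m_n(z)$ is bounded. Every limit point $w$ satisfies $c+ws\in L^2$, so $w=m(z)$. Pointwise convergence of Herglotz functions implies vague convergence of their measures. ∎

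**Proof of Theorem 2.** Suppose first that $S(\rho)<\infty$. By (2) and Proposition 7,

$$
\frac14\int_0^XV^2\le S(\rho)-S(\rho^X)\le S(\rho)
$$

for every $X$. Hence $\frac14\int_0^\infty V^2\le S(\rho)$.

For the reverse inequality we may assume $V\in L^2$. Let $V_n=V\mathbf 1_{[0,n]}$, with associated $\rho_n$, $N_n$ and $\sigma_n$. Apply Proposition 7 to $V_n$ with $X=n$. The tail is free and $S(\rho_0)=0$, so (3) gives $\sigma_n(\mathbb R)\le\frac14\int V^2$. Along a subsequence, $\sigma_n$ converges vaguely to a measure $\nu$ with $\nu(\mathbb R)\le\frac14\int V^2$. It remains to show that $\nu\ge\sigma$.

Since $\log(ty)\le ty-1$, with equality when $ty=1$,

$$
\eta(y)=\sup_{t>0}\,\big[(1-t)y+\log t\big]. \tag{6}
$$

So for each $t>0$,

$$
\sigma_n\ge(1-t)\rho_n+(\log t)\rho_0+N_n\lambda .
$$

By Lemma 8, $\rho_n\to\rho$ vaguely. In particular, any neighborhood of a given $E_j$ meets $\operatorname{supp}\rho_n$ for large $n$, so $\liminf N_n\ge N$. Test against nonnegative continuous functions of compact support and use Fatou's lemma. This gives

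$$
\nu\ge(1-t)\rho+(\log t)\rho_0+N\lambda .
$$

Decompose $\nu=w\rho_0+\nu_s$ with respect to $\rho_0$. Then $w\ge(1-t)y+\log t$ a.e., and $\nu_s\ge(1-t)\rho_s+N\lambda$. Take the supremum over rational $t$ in the first inequality, and let $t\downarrow0$ in the second. By (6), $\nu\ge\sigma$. ∎

## 5. Proof of Theorem 1

A second use of Lemmas 4 and 5 compares the integral in (iv) with the entropy $\omega(\mathbb R)$. From now on $u$ means $m(z)+\kappa$, the value at $x=0$.

**Proposition 9.** *Let $m$ be a Herglotz function whose measure $\rho$ satisfies* (W), *and suppose that $u\to0$ as $\kappa\to\infty$. Let $\chi$ be the indicator function of the bounded set $\{E<0:m(E)>\sqrt{|E|}\}$. If one of $\int\Lambda\,d\rho_0$ and $\omega(\mathbb R)$ is finite, then*

$$
\lim_{\kappa\to\infty}\tfrac14\kappa u^2=\int\Lambda\,d\rho_0+\int\chi\,d\lambda-\omega(\mathbb R). \tag{7}
$$

*Proof.* Either finiteness assumption gives $y>0$ a.e. Since $m(-\kappa^2)=O(\kappa)$, the Herglotz representation of $m$ has no linear term. Thus $\operatorname{Im}u=P[\rho-\rho_0]$.

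For $z\in\mathbb C_+$, both $\kappa-m$ and $\kappa$ lie in the lower half-plane. So, with principal branches,

$$
g=\log(\kappa-m)-\log(2\kappa)=\log\Big(1-\frac u{2\kappa}\Big) \tag{8}
$$

satisfies $|\operatorname{Im}g|<\pi$. Its boundary values obey $\operatorname{Im}g=-\pi\chi$ for a.e. $E<0$, and

$$
2\operatorname{Re}g=\log\frac{|m+i\sqrt E|^2}{4E}=\Lambda+\log y\qquad\text{for a.e. }E>0 .
$$

Put $\Phi=-2\kappa g-u$. By Lemma 4,

$$
\operatorname{Im}\Phi=P\big[(\Lambda+\log y)\rho_0+\chi\lambda-\rho+\rho_0\big]=P\big[(\Lambda\rho_0+\chi\lambda)-\omega\big].
$$

By (8), $\Phi$ is analytic across the negative axis near $-\infty$, and $\Phi(-\kappa^2)=(1+o(1))\,u^2/(4\kappa)$. Apply Lemma 5. ∎

By Lemma 6, Proposition 9 applies to the Weyl function of any potential for which (W) holds. Note that $\int\chi\,d\lambda<\infty$.

**Sufficiency.** Assume (i), (iii) and (iv). The left side of (7) is nonnegative, so $\omega(\mathbb R)<\infty$. With (iii), this gives $S(\rho)<\infty$. By Theorem 2, $V\in L^2$.

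**Necessity.** Let $V\in L^2$. Then (i) is (F3). Theorem 2 gives (iii) and $\omega(\mathbb R)<\infty$. By (3), the left side of (7) is zero, and (iv) follows.

For (ii), note that $\eta(y)-(\sqrt y-1)^2=2\eta(\sqrt y)\ge0$, and write

$$
\rho-\rho_0=2(\sqrt y-1)\rho_0+\big[(\sqrt y-1)^2\rho_0+\rho_s\big].
$$

The bracket is a positive measure bounded by $\omega$, so it is finite. In the variable $p=\sqrt E$ we have $d\rho_0=\frac2\pi p^2dp$. Hence, on $p\ge1$, the measure $p^{-1}d(\rho-\rho_0)$ is the sum of a finite measure and

$$
\tfrac4\pi\,p\,\big(\sqrt{y(p^2)}-1\big)\,dp .
$$

This last density is in $L^2(dp)$, because $\int(\sqrt y-1)^2d\rho_0\le\omega(\mathbb R)$. The function $F$ is the convolution of this sum with a Gaussian, which lies in $L^1\cap L^2$. So $F\in L^2$. ∎

**Remark.** Extend $V$ by zero to $\mathbb R$. The negative eigenvalues $\tilde E_j$ of the whole-line operator are the zeros of $\kappa-m$. Counting zeros and poles as in Step 3 shows that their counting function is $N+\chi$. So for $V\in L^2$, Theorem 2 and (7) give the whole-line sum rule of [ZF, KS2]:

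$$
\frac18\int_0^\infty V^2=\frac23\sum_j|\tilde E_j|^{3/2}+\frac1\pi\int_0^\infty\Lambda(k^2)\,k^2\,dk .
$$

## 6. Arbitrary measures: proof of Theorem 3

Here a potential has to be constructed. We use only the smooth case of the classical Gel'fand–Levitan theorem ([GL]; [L, Chapter 2]):

> If $\rho\ge0$ and $\rho-\rho_0$ is a finite signed measure of compact support, then there is a continuous real $V$ on $[0,\infty)$ such that $\int|\varphi|^2dx=\int\big|\int\varphi(x)s(x,E)\,dx\big|^2d\rho(E)$ for all compactly supported $\varphi\in L^2(0,\infty)$.

For such $\rho$ the support is bounded below, so $-d^2/dx^2+V$ is bounded below on $C_c^\infty(0,\infty)$. A Schrödinger operator with this property is in the limit point case at infinity [H]. In that case only one measure satisfies the Parseval identity, so $\rho$ is the spectral measure of $V$.

**Proof of (a).** Necessity follows from (F3) and Theorem 2.

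Conversely, assume (W) and $S(\rho)<\infty$. For $n\ge1$, let $\rho_n$ equal $\rho$ on $(-\infty,n]$ and $\rho_0$ on $(n,\infty)$. By the result just quoted, $\rho_n$ is the spectral measure of a potential $V_n$. By Theorem 2,

$$
\|V_n\|_2^2=4S(\rho_n)\le4S(\rho).
$$

So a subsequence converges weakly to some $V\in L^2$. By Lemma 8, the spectral measure of $V$ is the vague limit of $\rho_n$, which is $\rho$. ∎

**Proof of (b).** It suffices to show that $u\to0$ as $\kappa\to\infty$. Indeed, Proposition 9 and (iii) then give $S(\rho)<\infty$, and (a) gives a $V\in L^2$ with spectral measure $\rho$. Its Weyl function has the same imaginary part as $m$. Both functions equal $-\kappa+o(1)$ as $\kappa\to\infty$, so they coincide.

Define $g$ by (8), and let $\xi(E)=\operatorname{Im}g(E+i0)$, so that $|\xi|\le\pi$. Since $m$ is increasing to the left of $\operatorname{supp}\rho$, we have $\kappa-m>0$ near $-\infty$. So $\xi$ vanishes there.

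For a.e. $E>0$, the boundary values satisfy

$$
g=-\log(1+r),\qquad r=\frac{\kappa+m}{\kappa-m},\qquad |r|^2=1-e^{-\Lambda}\le\Lambda .
$$

Thus $|\xi|\le\arcsin|r|\le\frac\pi2\sqrt\Lambda$. By (iv), $\int_0^\infty\xi^2\sqrt E\,dE<\infty$. In particular $\xi\in L^2(\mathbb R)$. Since the bounded harmonic function $\operatorname{Im}g$ is the Poisson integral of $\xi$,

$$
g(z)=\gamma+\frac1\pi\int\frac{\xi(E)\,dE}{E-z}
$$

for some real constant $\gamma$.

The boundary values of $g-\gamma$ are in $L^2(\mathbb R)$. Also $r\in L^2(1,\infty)$, and $|g|\le2|r|$ wherever $|r|\le\frac12$. So for every $\varepsilon>0$, both $|g-\gamma|<\varepsilon$ and $|g|<\varepsilon$ hold on $(1,\infty)$ outside a set of finite measure. Hence $\gamma=0$.

By Cauchy–Schwarz,

$$
|g(-\kappa^2)|\le O(\kappa^{-2})+C\Big(\int_0^\infty\frac{dE}{\sqrt E\,(E+\kappa^2)^2}\Big)^{1/2}=O(\kappa^{-3/2}).
$$

Therefore $u=2\kappa(1-e^g)=O(\kappa^{-1/2})$, which tends to zero. ∎
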